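\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Static String-Like Solutions in Conformal Gravity without Boost Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the static cylindrically-symmetric vacuum solutions of Conformal Gravity, assuming
neither boost symmetry nor a diagonal metric. Apart from Minkowski and Levi-Civita space they
form a five-parameter family. Each member has a finite conformal width and approaches a
Levi-Civita metric at both ends, and only conformally flat members are regular at both. We
represent all these solutions by convergent series. Among them is a new family with a regular
axis, part of which traps null geodesics.
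\end{abstract}

\section{Introduction}

Conformal Gravity (CG) \cite{Mannheim} is the metric theory whose Lagrangian is the square of the
Weyl tensor. The Lagrangian and the field equations are
\begin{equation}
{\cal L}_g=-\frac{1}{2\alpha}\,C^2 ,\qquad
C^2=C_{\kappa\lambda\mu\nu}C^{\kappa\lambda\mu\nu},\qquad
W_{\mu\nu}=\frac{\alpha}{2}\,T_{\mu\nu},
\label{field}
\end{equation}
where the Bach tensor is normalized by
$\delta\int\sqrt{|g|}\,C^2=-2\int\sqrt{|g|}\,W^{\mu\nu}\delta g_{\mu\nu}$. The theory has been put
forward as an alternative to dark matter, and much of the dispute about it concerns the field
outside a given source \cite{Perlick,Flanagan}. For spherical sources a Birkhoff theorem lists
the possible exterior fields \cite{Riegert}.

For line sources the exterior fields are known only when there is an extra symmetry. Following a
mainly numerical study \cite{BV}, Verbin and Brihaye \cite{VB} found all the static solutions which are
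invariant under boosts along the axis. The black string of \cite{Said} has plane symmetry instead.
Both classes are conformal to products of two surfaces, for which the vacuum equations were solved
in \cite{DS}. Boost symmetry is a real restriction. It fails whenever the energy per unit length
differs from the tension, as it does for wiggly strings \cite{VS}.

The closest work without this restriction concerns diagonal Bianchi I cosmologies, which obey the
same ordinary differential equations as diagonal static cylinders. Schmidt \cite{Schmidt} showed
that these equations have solutions which are not conformal to Einstein spaces. Demaret, Querella
and Scheen \cite{DQS} put them in Hamiltonian form and integrated two special families. They also
found movable logarithms by the Painlev\'e test, and concluded that there are no further solutions
in closed form. That test is local in the complex plane, and does not decide how a given real
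solution behaves. To our knowledge the global behavior of the general solution has not been
determined, even for diagonal metrics.

In this work we determine it for all static metrics, including the ``twisted'' ones, in which
$g_{\varphi z}$ cannot be transformed away. Metrics are identified when they differ by a radial Weyl
rescaling, a change of radial coordinate, or a constant linear change of the other coordinates. In
particular the angular deficit is not counted as a parameter. The main result has three parts.

\begin{itemize}
\item[(A)] Every static cylindrically-symmetric vacuum solution, maximally extended in the
conformal radial distance $\rho$ of Eq.~(\ref{gauge}), is Minkowski space, a Levi-Civita space, or a
\emph{two-ended} solution. A two-ended solution occupies a finite interval of $\rho$ and tends to a
Levi-Civita metric at each end. These solutions form a five-parameter family with the free data
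(\ref{data}). Each is given by one power series which converges on the whole interval.

\item[(B)] The diagonal two-ended solutions, with one end marked, correspond one-to-one to the points
of $S^1\times S^2$, through the explicit convergent expansion (\ref{series}). Every one of them outside
the two families of \cite{DQS} has a logarithm at one or both of its real ends. Those with a regular
axis form a circle, and only four points of this circle are conformal to Einstein spaces.

\item[(C)] A static solution which has a regular axis or horizon at both ends is conformally flat.
\end{itemize}
For comparison, the boost-symmetric class contains just two of the two-ended solutions. Part (A)
also gives a cylindrical Birkhoff theorem: an exterior of infinite conformal width is conformal to a
Ricci-flat one.

We derive the equations in Section~\ref{eqs}, prove (A) in Section~\ref{global}, and prove (B) and (C)
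in Section~\ref{strings}. Section~\ref{null} deals with light rays.

\section{Cylindrically-Symmetric Equations}\label{eqs}

We start from the line element $\hat h_{ij}(r)dx^idx^j-M^2(r)dr^2$ with $x^i=(t,\varphi,z)$. It is
\emph{static} if $\hat h_{t\varphi}=\hat h_{tz}=0$, and \emph{diagonal} if
$\hat h={\rm diag}(B^2,-L^2,-K^2)$. Dividing by $|\det\hat h|^{1/3}$, as was done for diagonal
cosmologies in \cite{Schmidt,DQS}, we reach the gauge
\begin{equation}
ds^2=h_{ij}(\rho)dx^idx^j-d\rho^2,\qquad |\det h|=1,\qquad
d\rho=\frac{M\,dr}{|\det\hat h|^{1/6}} .
\label{gauge}
\end{equation}
This gauge excludes no solution. The coordinate $\rho$ does not change under radial Weyl rescalings,
and is fixed up to a shift, a reflection and a constant factor.

Let a prime denote $d/d\rho$, and define
\begin{equation}
\sigma=\tfrac12h^{-1}h',\qquad \langle X,Y\rangle=\tfrac23\tr XY,\qquad |X|^2=\langle X,X\rangle .
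\end{equation}
The matrix $\sigma$ is traceless and symmetric with respect to $h$. The surfaces of constant $\rho$ are
flat, so the Codazzi equation gives $R_{\rho ijk}=0$. Up to a common sign, the components
$R_{\rho i\rho j}$ are given by $\sigma'+\sigma^2$, and the double dual of $R_{ijkl}$ by the cofactor matrix
$\sigma^2-\frac12\tr\sigma^2$. The Weyl tensor is determined by half the traceless part of their sum:
\begin{equation}
C^2=3|Q|^2,\qquad Q=\sigma'+2\left(\sigma^2-\tfrac13\tr\sigma^2\right).
\label{Q}
\end{equation}
Traceless $3\times3$ matrices obey $\tr\sigma^4=\frac12(\tr\sigma^2)^2$, and therefore
\begin{equation}
|Q|^2=|\sigma'|^2+|\sigma|^4+\tfrac89(\tr\sigma^3)' .
\label{Q2}
\end{equation}

It is enough to vary $I=\int(|\sigma'|^2+|\sigma|^4)d\rho$ among symmetric metrics, because the $x^i$ may be
made periodic and any variation averaged over them. Take first $\delta h=2hX$, with $X$ traceless and
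$h$-symmetric. Then $\delta\sigma=X'+2[\sigma,X]$. With $Y=\sigma''-2|\sigma|^2\sigma$ we find
\[
\delta I=-2\int\langle Y,\delta\sigma\rangle d\rho
=2\int\langle Y'+2[\sigma,Y],X\rangle d\rho=2\int\langle P',X\rangle d\rho,
\]
where
\begin{equation}
P=\sigma''+2[\sigma,\sigma']-2|\sigma|^2\sigma .
\label{P}
\end{equation}
The matrix $P'$ is $h$-symmetric. To see this, use the radial covariant derivative
$\nabla X=X'+[\sigma,X]$, which preserves symmetry, and put $V=\nabla\sigma=\sigma'$ and
$S=\nabla V-2|\sigma|^2\sigma$. Then
\begin{equation}
P=S+[\sigma,V],\qquad P'=\nabla S-[\sigma,[\sigma,V]] .
\label{split}
\end{equation}

Next take $d\rho\to(1+\eta)d\rho$, for which $\delta\sigma=-\eta\sigma$ and $\delta V=-2\eta V-\eta'\sigma$. This gives
$\delta I=-\int\eta\,{\cal H}\,d\rho$, with
\begin{equation}
{\cal H}=3|V|^2+3|\sigma|^4-(|\sigma|^2)''=|V|^2-|\sigma|^4-2\langle P,\sigma\rangle .
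\label{H}
\end{equation}
The components $W^\rho_i$ vanish because $x^i\to-x^i$ is an isometry, and $W^\mu_\mu=0$. Hence
\begin{equation}
W^\rho_\rho=\tfrac34{\cal H},\qquad W^i_j=-(P')^i_j-\tfrac14{\cal H}\,\delta^i_j .
\label{Bach}
\end{equation}
The vacuum equations thus say that \emph{$P$ is a constant matrix and ${\cal H}=0$}. Since
${\cal H}'=-2\langle P',\sigma\rangle$, the second condition only constrains the initial data.

For a diagonal metric we encode the entries of $\sigma$ in one complex function $w$:
\begin{equation}
\left(\frac{L'}{L},\frac{B'}{B},\frac{K'}{K}\right)=\re\left(w\,e^{-2\pi ij/3}\right),\qquad j=0,1,2 .
\label{w}
\end{equation}
We encode $P$ and $Q$ in the same way. Then $|\sigma|=|w|$ and $Q=w'+\bar w^2$, and the equations reduce to
those of \cite{Schmidt,DQS}, in the form
\begin{equation}
w''=2|w|^2w+P,\qquad |w'|^2=|w|^4+2\re(\bar Pw).
\label{mech}
\end{equation}
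They are invariant under a common phase rotation of $w$ and $P$. Boost symmetry means that $w$ is real.

As a check, take the metric $dt^2-d\varrho^2-H^2d\varphi^2-dz^2$ and put $\kappa=H_{\varrho\varrho}/H$. Then
$w=\frac23H^{-2/3}H_\varrho$ and $P=\frac23H\kappa_\varrho-\frac49H_\varrho\kappa$, so that
$W^\rho_\rho=\frac13H^{4/3}(\kappa^2-2\kappa_\varrho H_\varrho/H)$. This is the expression given in \cite{VB},
multiplied by the Weyl weight $H^{4/3}$.

\section{Global Structure of the Solutions}\label{global}

In this section we use components in a parallel orthonormal frame which contains the $t$ direction.
For a static metric, $\sigma$, $V$ and $S$ are then real symmetric traceless matrices made of a $t$ block
and a $(\varphi,z)$ block. Such matrices form a three-dimensional Euclidean space. With $u=|\sigma|$, the
vacuum equations read
\begin{equation}
\sigma'=V,\quad V'=2u^2\sigma+S,\quad S'=[\sigma,[\sigma,V]],\quad |V|^2=u^4+2\langle S,\sigma\rangle .
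\label{sys}
\end{equation}
The metric is recovered from the coframe matrix $e$, which obeys $e'=\sigma e$. The system is invariant
under $(\sigma,V,S)(\rho)\to(\lambda\sigma,\lambda^2V,\lambda^3S)(\lambda\rho)$ for every real $\lambda\neq0$. The zero
solution is Minkowski space. We consider any other solution on its maximal interval
$(\rho_-,\rho_+)$, and write $c$ for positive constants whose values do not matter.

\paragraph{Three estimates.}
First, Eq.~(\ref{H}) shows that $u^2$ is convex:
\begin{equation}
(u^2)''=3\left(|V|^2+u^4\right).
\label{convex}
\end{equation}
The convexity is strict, because the right-hand side is analytic and not identically zero. Where
$u>0$ we have $|V|\ge|u'|$, and so $2uu''\ge u'^2+3u^4$. It follows that
\begin{equation}
G=\frac{u'^2}{u}-u^3\qquad\text{obeys}\qquad
u'G'=\frac{u'^2}{u^2}\left(2uu''-u'^2-3u^4\right)\ge0 .
\label{G}
\end{equation}
Thus $G$ can change only in the same direction as $u$.

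Second, the coordinate components of $P$ are constant, so its frame components obey $P'=[\sigma,P]$.
Two eigenvalues of $\sigma$ differ by at most $(2\tr\sigma^2)^{1/2}=\sqrt3\,u$. With
$\|P\|^2=\frac23\tr PP^T\ge|S|^2$ we get
\begin{equation}
\left|(\ln\|P\|)'\right|\le\sqrt3\,u\qquad(P\ne0).
\label{growth}
\end{equation}

Third, let $R=(u^{12}+|V|^6+|S|^4)^{1/12}$, which is positive. There are universal constants
$d_0,c_0>0$ such that, for each $\rho$, the solution exists on $[\rho,\rho+d_0/R(\rho)]$ and
\begin{equation}
\max_{[\rho,\;\rho+d_0/R(\rho)]}u\ \ge\ c_0R(\rho).
\label{compact}
\end{equation}
Indeed, by scaling we may take $R(\rho)=1$. Such data form a compact set and so have a common
existence length $d_0$. The maximum is continuous in the data. It is also positive, since $\sigma=0$ on an
interval would force $V=S=0$. It therefore has a positive lower bound.

We now follow the solution towards $\rho_+$. There are two cases.

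\paragraph{The case $u'\le0$ everywhere.}
Here (\ref{compact}) gives $R\le u/c_0$. Hence $u>0$, the solution stays bounded, and $\rho_+=\infty$.
Eq.~(\ref{convex}) then forces $u\to0$. The function $G$ does not increase and is at least $-u^3$, so
$G\ge0$. This means $u'\le-u^2$. After a shift of $\rho$ we have $u\le1/\rho$ for $\rho>0$.

If $P\neq0$, Eq.~(\ref{growth}) gives $\|P\|\ge c\rho^{-\sqrt3}$ for large $\rho$. On the other hand
$\|P\|\le cR^3\le c\rho^{-3}$. These bounds are incompatible, so $P=0$, and its symmetric part $S$
vanishes too.

The bivector $D=\sigma\wedge V$ obeys $D'=\sigma\wedge S$, and so is now constant. It is zero, because
$|D|\le u|V|=u^3\to0$. Thus $\sigma$ has a fixed direction and $u'=-u^2$. We conclude that
\begin{equation}
\sigma=\frac n\rho,\quad |n|=1,\qquad
ds^2=\rho^{2n_t}dt^2-\rho^{2n_\varphi}d\varphi^2-\rho^{2n_z}dz^2-d\rho^2,
\label{LC}
\end{equation}
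where the coordinates are chosen to diagonalize $n$. The eigenvalues are
$(n_\varphi,n_t,n_z)=\cos(\theta-2\pi j/3)$ for some angle $\theta$. Multiplication by $\rho$ turns (\ref{LC}) into
the Ricci-flat Levi-Civita metric with the Kasner exponents $(2n_a+1)/3$. The flat cone is $\theta=0$.

\paragraph{The case $u'>0$ somewhere.}
From that point on $u$ increases, and $(u^2)''\ge3u^4$ forces $\rho_+<\infty$. Moreover $u\to\infty$, since
otherwise (\ref{compact}) would bound $R$ and the solution would continue. We use $u$ as the
independent variable. Now $G$ is bounded below, so for large $u$
\[
1/u'\le u^{-2}\left(1+cu^{-3}\right).
\]
We insert this first in (\ref{growth}), then in $|D'|\le u\|P\|$, and finally in
$|(\sigma/u)'|=|D|/u^2$. This gives in turn
\begin{equation}
\|P\|\le cu^{\sqrt3},\qquad |D|\le cu^{\sqrt3},\qquad
\left|\frac{d(\sigma/u)}{du}\right|\le cu^{\sqrt3-4}.
\label{chain}
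\end{equation}
So $\sigma/u$ converges, with an error $O(u^{-\nu})$, where $\nu=3-\sqrt3>0$. Since
$|V|^2=u'^2+|D|^2/u^2$, the constraint in (\ref{sys}) becomes
\[
\left(\frac{u'}{u^2}\right)^2=1+\frac{2\langle S,\sigma\rangle}{u^4}-\frac{|D|^2}{u^6}=1+O(u^{-\nu}).
\]
We integrate this and put $\chi=\rho-\rho_+$. The result is
\begin{equation}
\sigma=\frac{n+O(|\chi|^\nu)}{\chi},\qquad V=-\frac{n+O(|\chi|^\nu)}{\chi^2},\qquad|n|=1 .
\label{end}
\end{equation}

To pass to the metric we use Levinson's theorem \cite{Eastham}. It states that if $\Lambda$ is constant and
diagonal and $E$ is integrable at infinity, then $de/dx=(\Lambda+E(x))e$ has a fundamental matrix
$(1+o(1))\exp(\Lambda x)$. It applies to $e'=\sigma e$ with $x=-\ln|\chi|$. In suitable linear coordinates we obtain
\begin{equation}
h_{ab}=\left(\eta_{ab}+o(1)\right)|\chi|^{n_a+n_b},\qquad \eta_{ab}={\rm diag}(1,-1,-1),
\label{asym}
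\end{equation}
so the end is asymptotically of the form (\ref{LC}). Eqs.~(\ref{Q}) and (\ref{end}) also give
\begin{equation}
C^2=\frac{6(1-\cos3\theta)+o(1)}{\chi^4}.
\end{equation}
Unless $\cos3\theta=1$, the conformally invariant integral $\int C^2d\rho$ diverges at the end. Such a
singularity is not an artifact of the gauge.

\paragraph{The complete list.}
By reflection the same alternative holds at $\rho_-$. A solution which is neither Minkowski nor
Levi-Civita space therefore has a finite interval, with the behavior (\ref{asym}) at both ends. By
strict convexity $u$ has exactly one minimum. After a rescaling, the data at this point are
\begin{equation}
\begin{gathered}
\sigma=n_0,\quad V=V_0,\quad S=\tfrac12\left(|V_0|^2-1\right)n_0+S_0,\qquad
|n_0|=1,\quad V_0,S_0\perp n_0,\\
\text{or}\qquad\sigma=V=0,\quad|S|=1 .
\end{gathered}
\label{data}
\end{equation}
Conversely, all such data satisfy the constraint and give a strict minimum of $u$, so they define
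two-ended solutions. The only freedom left is an orthogonal change of the $(\varphi,z)$ frame and the
reflection of $\rho$. There are thus $2+2+2-1=5$ parameters. The metric can be diagonalized exactly when
the three matrices commute, and then three parameters remain.

Each of these solutions can be written as a single series by the device of Poincar\'e and Sundman
\cite{Sundman}. Put $d\tau=R\,d\rho$, with $\tau=0$ at the minimum. By (\ref{end}), $\tau$ covers the whole real
line. The variables $(\sigma/R,V/R^2,S/R^3)$ stay in a compact set and obey a polynomial system in
$\tau$. By Cauchy's existence theorem they are holomorphic in a strip $|\im\tau|<d_1$, with $d_1$
independent of the solution. So are $1/R$, $\rho$ and $e$, which obey linear equations whose coefficients
are polynomials in these variables.

The function $\zeta=\tanh(\pi\tau/4d_1)$ maps the strip onto the unit disc. Hence the Taylor series of
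$\rho$ and $h_{ij}$ in $\zeta$, which follow recursively from (\ref{sys}) and (\ref{data}), converge for
$-1<\zeta<1$. This range covers the whole interval $(\rho_-,\rho_+)$, and the proof of (A) is complete.

In particular, a static vacuum region with $\int^\infty M|\det\hat h|^{-1/6}dr=\infty$ is conformal to a
region of Minkowski or Levi-Civita space. For example, if $B$, $K$, $M$ and $L/r$ tend to positive
constants, the exterior is exactly conformal to a cone. The asymptotically anti-de Sitter (AdS)
solutions of \cite{VB} do not contradict this, because their infinity lies at a finite value of $\rho$.

\section{String-Like Solutions}\label{strings}

\paragraph{The general diagonal solution.}
We place an end at $\rho=0$, with the solution on the side $\rho>0$, and write
\[
w=\frac{e^{i\theta}}{\rho}(1+f),\qquad P=e^{i\theta}(p+iq),\qquad \vartheta=\rho\frac{d}{d\rho}.
\]
With $F=4|f|^2+2f^2+2|f|^2f$, the first of Eqs.~(\ref{mech}) becomes
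\begin{equation}
(\vartheta+1)(\vartheta-4)\re f=p\rho^3+\re F,\qquad
\vartheta(\vartheta-3)\im f=q\rho^3+\im F .
\label{fuchs}
\end{equation}
We look for $f=\sum_{k\ge1}f_k$, where $f_k$ is a homogeneous polynomial of degree $k$ in $X_1=\rho^3$ and
$X_2=\rho^3\ln\rho$. Let $F_k$ be the part of $F$ of degree $k$, which involves only $f_1,\dots,f_{k-1}$. Then
\begin{equation}
\begin{aligned}
f_1&=\left[-\frac p4+i\left(b+\frac q3\ln\rho\right)\right]\rho^3,\\
f_k&=\frac{1}{(\vartheta+1)(\vartheta-4)}\re F_k+\frac{i}{\vartheta(\vartheta-3)}\im F_k\qquad(k\ge2),
\end{aligned}
\label{series}
\end{equation}
where $b$ is a free real constant.

To prove convergence, give $\sum_ja_jX_1^{k-j}X_2^j$ the submultiplicative norm
$\sum_j2^j(|\re a_j|+|\im a_j|)$. In degree $k$ we have $\vartheta=3k+X_1\partial/\partial X_2$, and the second term
has norm at most $k/2$. So $\|(\vartheta-a)^{-1}\|\le1/(5k/2-a)$ for $k\ge2$ and $a\le4$. Both operators in
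(\ref{series}) therefore have norm at most $1/6$, and $\sum\|f_k\|x^k$ is majorized by the power series
$m(x)$ defined by
\[
m=\|f_1\|x+m^2+m^3/3,\qquad m(0)=0 .
\]
For $0\le\|f_1\|x\le1/5$ the right-hand side maps $0\le m\le2/5$ into itself, so this series
converges. Thus (\ref{series}) converges when
\begin{equation}
\left(\tfrac14|p|+|b|+\tfrac23|q|\right)\rho^3\max\left(1,\tfrac12|\ln\rho|\right)<\tfrac15 .
\end{equation}
The constraint holds automatically. Indeed ${\cal H}$ is constant, while its expansion contains only
terms $\rho^{3k-4}(\ln\rho)^j$, none of which is constant.

Every diagonal end is of this form. For a diagonal metric $\|P\|$ is constant, so the steps which led
to (\ref{chain}) give $|D|\le c\ln u$ and $f=O(\rho^3\ln\rho)$. Hence $F=O(\rho^5)$. For $a\le4$ the operator
\[
(\vartheta-a)^{-1}g=\rho^a\int_0^\rho g(x)\,x^{-a-1}dx
\]
has norm at most one with respect to $\sup\rho^{-5}|g|$. Solving (\ref{fuchs}) with it, and discarding
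the homogeneous solutions which do not vanish at $\rho=0$, we find $f=f_1+c_4\rho^4+O(\rho^5)$ for some real
$b$ and $c_4$. The remainder stays $O(\rho^5)$ when $\vartheta$ is applied. Substitution gives
${\cal H}=-10c_4$, so $c_4=0$.

It follows that $f$ differs from the series with the same $(\theta,p,q,b)$ by a function
$\Delta=O(\rho^5)$. By (\ref{fuchs}), on a short interval $(0,\rho_1]$ we have
\[
\sup\rho^{-5}|\Delta|\le c\,\rho_1^3|\ln\rho_1|\,\sup\rho^{-5}|\Delta| .
\]
For small $\rho_1$ this forces $\Delta=0$.

The choice $p=q=b=0$ gives (\ref{LC}), and by (A) every other choice is two-ended. A rescaling of $\rho$
acts by $(p,q,b)\to\lambda^3(p,q,b+\frac13q\ln\lambda)$. Along each nonzero orbit $p^2+q^2+b^2$ increases
strictly from $0$ to $\infty$. So the solutions with a marked end are labeled, exactly once each, by
\begin{equation}
\theta\in S^1,\qquad(p,q,b)\in S^2 .
\end{equation}

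\paragraph{Closed forms and logarithms.}
The two families of \cite{DQS} appear as follows.

If $q=b=0$, then $w=e^{i\theta}x$ with $x\ge0$ and $x'^2=x^4+2px$. Dividing the metric by $x$ gives the
Linet--Tian Einstein spaces \cite{Linet}. The function $x$ comes in from $+\infty$ and returns there, so
the two ends have the angles $\theta$ and $\theta+\pi$. Boost symmetry selects $\theta=0$ or $\pi$. This leaves two
two-ended solutions: the AdS soliton \cite{HM}, continued through its conformal boundary ($p>0$), and
its counterpart with a positive cosmological constant ($p<0$). Every solution of \cite{VB} is conformal
to a piece of one of these, of Minkowski space, or of (\ref{LC}) with $\theta=0$ or $\pi$.

If $p=q=0$, then (\ref{mech}) shows that $w'/\bar w^2$ is constant, so $w'=-e^{3i\theta}\bar w^2$. Putting
$w=ue^{i(\theta+\psi)}$ we get $\psi'=u\sin3\psi$ and $u^3\sin3\psi=3b$. For $3b=1$ the range is $0<\psi<\pi/3$, and
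\begin{equation}
d\rho=\frac{d\psi}{\sin^{2/3}3\psi},\qquad
(L,B,K)_j=\prod_{m=0}^2\left|\sin\left(\psi-\frac{m\pi}{3}\right)\right|^{\frac13\cos(\theta-2\pi(j+m)/3)} .
\label{P0}
\end{equation}
Negative $b$ follows by complex conjugation. Here $Q=(1-e^{3i\theta})\bar w^2$. For $\theta=0$ the metric
(\ref{P0}) is conformal to the Einstein static universe.

Every other diagonal two-ended solution has $q\ne0$ at one end at least. To see this, suppose that
$P\neq0$ and that $q=0$ at both ends. Rotate $w$ so that $P$ is real. Then $e^{i\theta}=\pm1$ at both ends, and by
(\ref{series}) the function $y=\im w$ tends to zero there. But
\begin{equation}
y''=2|w|^2y,
\label{y}
\end{equation}
so $y^2$ is convex and must vanish identically. This is the first family. The logarithms found in
\cite{DQS} therefore occur in every remaining solution, and they occur at a real value of $\rho$.

\paragraph{Regular ends.}
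We return to general static metrics. We call an end \emph{regular} if the line element near it is
conformal to
\begin{equation}
s^2a\,(dy^1+s^2A_I\,dy^I)^2+\gamma_{IJ}\,dy^Idy^J-(ds)^2,\qquad I,J=2,3 .
\label{reg}
\end{equation}
Here $s$ is a radial coordinate which vanishes at the end, and the $y^i$ are linear combinations of the
$x^i$. The coefficients $a$, $A_I$ and $\gamma_{IJ}$ are smooth functions of $s^2$, with $a\det\gamma\ne0$ at
$s=0$. This is the standard form of a rotation axis, with any angular deficit, or of a nondegenerate
Killing horizon. We write $\xi=\partial/\partial y^1$ and $\Pi=\xi\otimes dy^1$.

For (\ref{reg}) the matrix $\frac s2\hat h^{-1}\partial_s\hat h$ is smooth in $s^2$ and equals $\Pi+O(s^2)$. Its
$(I,1)$ entries are $O(s^4)$. By (\ref{gauge}), $\chi^3$ is $s^2$ times a nonvanishing smooth function of
$s^2$. So $\chi\sigma$ is smooth in $\chi^3$, and
\begin{equation}
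\sigma=\frac{n+\chi^3Z+O(\chi^6)}{\chi},\qquad n=\tfrac32\Pi-\tfrac12,\qquad Z^I{}_1=0 .
\label{regsigma}
\end{equation}
Inserting this in (\ref{P}), we find at the end
\begin{equation}
P=p\,n+9[\Pi,Z],\qquad p=-4\langle n,Z\rangle .
\label{Preg}
\end{equation}
It follows that $P\xi=p\,\xi$, and that $P+p/2$ maps every vector to a multiple of $\xi$.

Eqs.~(\ref{Q2}) and (\ref{convex}) show that in vacuum the action density is a total derivative:
\begin{equation}
|Q|^2=J',\qquad J=\tfrac13(u^2)'+\tfrac89\tr\sigma^3 .
\end{equation}
At a regular end $n^2=(n+1)/2$. By (\ref{regsigma}), the two terms of $J$ are
$-\frac23\chi^{-3}+\frac23\langle n,Z\rangle$ and $\frac23\chi^{-3}+2\langle n,Z\rangle$, up to terms which vanish at the
end. Hence $J\to-\frac23p$, and if both ends are regular,
\begin{equation}
\int_{\rho_-}^{\rho_+}|Q|^2d\rho=\tfrac23(p_--p_+).
\end{equation}
But $P$ is the same matrix at both ends, and $P+p_+/2$ and $P+p_-/2$ each have rank at most one. Their
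difference is a multiple of the $3\times3$ identity with rank at most two, so $p_+=p_-$. Since the norm
is positive definite for static metrics, $Q=0$ everywhere. This proves (C).

\paragraph{Strings with a regular axis.}
By (\ref{regsigma}), a diagonal solution with a regular axis $\xi=\partial_\varphi$ has $\theta=0$ and $q=0$.
Conversely, for these values (\ref{series}) is a power series in $\rho^3$:
\begin{equation}
w=\frac1\rho+\left(-\frac p4+ib\right)\rho^2
+\left(\frac{3p^2}{112}+\frac{b^2}{7}-\frac{ipb}{18}\right)\rho^5+\cdots,\qquad p^2+b^2=1 .
\label{string}
\end{equation}
Multiplying the metric by $\rho$ and putting $s=\frac23\rho^{3/2}$ then gives the form (\ref{reg}). These
solutions make up the circle mentioned in (B). Its two points with $b=0$ are boost-symmetric, and its
two points with $p=0$ are conformally flat.

For $pb\ne0$ we have $Q=-p\rho+\cdots$, so by (C) the far end is not regular. These solutions are also not
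conformal to Einstein spaces, in agreement with the criterion of \cite{Schmidt}. Suppose that $\Omega^2g$ is
Einstein. Where $C^2\ne0$, the form $d\ln\Omega$ is determined by the Weyl tensor and its divergence
\cite{KNT}. It is therefore invariant under the translations of $x^i$ and under $x^i\to-x^i$, so
$\Omega=\Omega(\rho)$. The Einstein equations then give $(\Omega^2\sigma)'=0$. The phase of $w$ would be constant,
which is false for $b\ne0$. This completes the proof of (B).

The new solutions are needed outside ordinary sources. Consider a diagonal source of finite radius with a
regular axis. Its energy per unit length and its tension are the conformal invariants
$\mu=2\pi\int T^t_t\sqrt{|g|}\,dr$ and ${\cal T}=2\pi\int T^z_z\sqrt{|g|}\,dr$. Eq.~(\ref{Preg}) does not use the
field equations, and it gives $P^t_t=P^z_z$ on the axis. Integrating (\ref{field}) and (\ref{Bach})
outwards, we find in the exterior
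\begin{equation}
\sqrt3\,\im P=P^t_t-P^z_z=-\frac{\alpha}{4\pi}\,(\mu-{\cal T}).
\end{equation}
So if $\mu\ne{\cal T}$, the exterior is neither boost-symmetric nor of Levi-Civita form. By (A) it reaches an end
at a finite conformal distance.

\section{Null Geodesics}\label{null}

Light rays give these results a meaning which does not depend on the conformal gauge. For a diagonal
metric they obey
\begin{equation}
\dot\varphi=\ell\frac{B^2}{L^2},\quad\dot z=k\frac{B^2}{K^2},\quad
\dot\rho^2=B^2(1-U),\quad U=\ell^2\frac{B^2}{L^2}+k^2\frac{B^2}{K^2},
\end{equation}
where a dot denotes $d/dt$, and $\ell$ and $k$ are constants. By (\ref{asym}), the time $\int d\rho/B$ which a
radial ray needs to reach an end is finite, unless the end has the exponent $n_t=1$ of a horizon. A ray
with $\ell\neq0$ cannot reach an end with $n_\varphi>n_t$, and a ray with $k\ne0$ cannot reach an end with
$n_z>n_t$.

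Consider now the strings (\ref{string}). If $b=0$, then $w\ge0$. The ratio $B/K$ is constant and $B/L$
decreases, so an outgoing ray never turns back, as was found in \cite{VB}.

The behavior changes for any $b>0$, however small. Since $P$ is real, $y=\im w$ obeys (\ref{y}). It starts
as $b\rho^2$, so it is positive and increasing throughout. At the far end $e^{i\theta}$ cannot be real, for
then $q$ would vanish there and $y$ would tend to zero. Hence $y\sim c/(\rho_+-\rho)$. By (\ref{w}),
\begin{equation}
\left(\ln\frac BK\right)'=\sqrt3\,y,
\end{equation}
so $B/K$ increases monotonically to infinity. Every ray with $k\neq0$ is therefore confined to a tube
around the axis, and the string acts as a light guide.

If $\ell\ne0$ as well, $U$ diverges at both ends and has a minimum between them. We can rescale $\ell$ and $k$
together so that this minimum equals one. Thus for every finite nonzero ratio $\ell/k$ there is a helical
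null geodesic of constant radius.

\section{Conclusion}

We have classified the static cylindrically-symmetric vacuum solutions of CG with no further symmetry
assumption. Minkowski and Levi-Civita spaces are the only ones of infinite conformal width. All the
others join two Levi-Civita ends across a finite interval, and they cannot be regular at both ends unless
they are conformally flat. The boost-symmetric solutions with a regular axis belong to a circle of such
solutions, half of which trap light.

Section~\ref{global} used staticity only to make $\sigma$, $V$ and $S$ real symmetric matrices in an
orthonormal frame. Part (A) therefore holds also for all Bianchi I vacuum cosmologies, diagonal or not,
with nine parameters in place of five. Apart from the conformally Minkowski and Kasner solutions, each of
them begins and ends in a Kasner regime, and lasts a finite conformal time.

Some questions remain open. We have no closed formula which relates the data at the two ends, and the
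expansion about an end was worked out only for diagonal metrics. The equations of Section~\ref{eqs} hold
for rotating strings too, but the classification does not. In that case $\tr\sigma^2$ is indefinite, and any
constant $\sigma$ with $\tr\sigma^2=0$ gives a solution on the whole line.

\end{document}
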